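\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm,enumerate,hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}
\newcommand{\T}{\mathbb T}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\W}{\mathcal W}
\newcommand{\NN}{\mathfrak N}
\allowdisplaybreaks

\begin{document}

\title{\bf On sets of multiplicity: forbidden digits and absolute convergence
\footnotetext{2020 {\it Mathematics Subject Classification}. Primary 42A63, 11K16; Secondary 42A20, 42A55, 43A46.
\endgraf {\it Key words and phrases}. Sets of uniqueness and of multiplicity, non-normal numbers, Rajchman measures, pseudofunctions, Denjoy--Lusin theorem.}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{center}
\begin{minipage}{13cm}
{\small {\bf Abstract.} We determine how far from normal the points of a set of multiplicity can be. Fix a base and a list of forbidden words, and consider the numbers with at most $f(n)$ forbidden words in their first $n$ places. This set supports a Rajchman measure only when $f(n)$ is asymptotically at least the count for a normal number. It is a set of multiplicity under far weaker conditions: if and only if $f(n)\to\infty$ when uncountably many digit sequences avoid the list, and if and only if $f(n)/\sqrt n\to\infty$ otherwise. The second case includes the numbers with at most $f(n)$ non-zero digits.
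\vskip0.1in
\noindent The square root comes from a Denjoy--Lusin theorem for sets of multiplicity: a trigonometric series that converges absolutely on such a set has square-summable coefficients. Conversely, every square-summable sequence occurs in this way. We also find the optimal Fourier decay on numbers with few digit changes, and construct compact sets of multiplicity whose points have prescribed digit frequencies in one base and are normal in all independent bases.}
\end{minipage}
\end{center}

\tableofcontents

\section{Introduction}
A real number is \emph{normal} in an integer base $b\ge2$ if, for every $\ell$, each word of $\ell$ digits appears in its expansion with limiting frequency $b^{-\ell}$. By Borel's theorem the non-normal numbers form a Lebesgue-null set. Fourier analysis offers two finer ways to gauge its size. A set $E\subseteq\T=\R/\Z$ is a \emph{set of multiplicity} if some non-zero trigonometric series converges to zero everywhere outside $E$, and a \emph{set of uniqueness} otherwise. A \emph{Rajchman measure} is a probability measure whose Fourier coefficients tend to zero, and $E$ \emph{supports} it if $E$ has full measure. A Borel set that supports a Rajchman measure is a set of multiplicity.

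Kahane and Salem \cite{KS} asked whether the non-normal numbers support a Rajchman measure, and Lyons \cite{Ly} showed that they do. Pramanik and Zhang obtained the same conclusion for the numbers that are normal in the odd bases and in no even base \cite{PZ1}, and then for every consistent prescription of bases \cite{PZ2}. They deduced that all these are sets of multiplicity.

In these constructions normality fails only intermittently. This is unavoidable, because under a Rajchman measure the expected frequency of a word tends to its normal value. At the other extreme, Rajchman \cite{Ra} proved that the numbers omitting a given word form a set of uniqueness. Between the two lies an example of Piatetski-Shapiro \cite{PS}: for $0<\gamma<\frac12$, the numbers that have at most $\gamma n$ ones among their first $n$ binary digits, for all $n$, form a set of multiplicity that supports no Rajchman measure. This phenomenon was developed by K\"orner \cite{Ko}, Kaufman \cite{Ka}, and Lev and Olevskii \cite{LO}. These results leave the following question.
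\begin{equation}\label{question}
\text{\emph{How far from normal can all points of a set of multiplicity be?}}
\end{equation}
We give a complete answer for restrictions on the words that occur in one base. The answer rests on a theorem about absolute convergence of arbitrary trigonometric series.

\subsection{Definitions on forbidden words}
Fix $b\ge2$ and a non-empty set $\W$ of words of a common length $\ell$ in the digits $0,\dots,b-1$. Let $\Sigma_\W$ be the set of infinite digit sequences containing no word of $\W$. We always assume $\Sigma_\W\neq\emptyset$. For an expansion $x=\sum_{k\ge1}x_kb^{-k}$ put
\[
\NN_n(x):=\#\{1\le k\le n:\ x_k\cdots x_{k+\ell-1}\in\W\},
\]
and for $f:\mathbb N\to[0,\infty)$ put
\[
E(\W,f):=\{x\in\T:\ \NN_n(x)\le f(n)\text{ for all large }n\}.
\]
If $x$ has two expansions, either may be used. For a normal number, $\NN_n(x)/n$ tends to $\gamma_\W:=b^{-\ell}\,\#\W$.

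\subsection{Statement of the main results}
\begin{theorem}\label{thm-words}
Let $\W$ and $f$ be as above.
\begin{enumerate}[(a)]
\item $E(\W,f)$ supports a Rajchman measure if and only if $\liminf f(n)/n\ge\gamma_\W$.
\item If $\Sigma_\W$ is uncountable, then $E(\W,f)$ is a set of multiplicity if and only if $f(n)\to\infty$.
\item If $\Sigma_\W$ is countable, then $E(\W,f)$ is a set of multiplicity if and only if $f(n)/\sqrt n\to\infty$.
\end{enumerate}
\end{theorem}
Part (a) is elementary and marks the limit of the Rajchman method. By (b), the middle-third Cantor set becomes a set of multiplicity as soon as the number of ternary digits $1$ is allowed to grow, however slowly. By (c), the bound $\gamma n$ in Piatetski-Shapiro's example can be lowered to $\sqrt n$ times any function tending to infinity, but not to any constant multiple of $\sqrt n$.

The Denjoy--Lusin theorem says that a trigonometric series converging absolutely on a set of positive measure has summable coefficients, and its proof works on any set supporting a Rajchman measure. On a general set of multiplicity the coefficients must tend to zero, by Rajchman's theorem, but they need not be summable; see \cite{Ko} and the survey \cite{BKR}. We identify the exact condition.

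\begin{theorem}\label{thm-abs}
\begin{enumerate}[(a)]
\item If $\sum_{n\ge1}(A_n\cos2\pi nx+B_n\sin2\pi nx)$ converges absolutely at every point of a set of multiplicity, then $\sum_n(|A_n|^2+|B_n|^2)<\infty$.
\item Let $n_1<n_2<\cdots$ be positive integers, each dividing the next, or the denominators of the convergents of an irrational number. The set where $\sum_k\rho_k\sin2\pi n_kx$ converges absolutely is a set of multiplicity if and only if $\sum_k|\rho_k|^2<\infty$.
\end{enumerate}
\end{theorem}
Part (a) makes no assumption on the frequencies. Part (b) needs one, since $\sum n^{-1}\sin2\pi nx$ converges absolutely at only two points of $\T$.

The next theorem is a quantitative form of Theorem \ref{thm-words}(c). We prove it only for binary digit changes.

\begin{theorem}\label{thm-decay}
Let $b=2$, $\W=\{01,10\}$ and $f(n)=n^\alpha$ with $\frac12<\alpha<1$. Consider non-zero distributions $S$, supported on a compact subset of $E(\W,f)$, such that
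\begin{equation}\label{decay}
\widehat S(\xi)=O\bigl(\exp(-A(\log|\xi|)^{2\alpha-1})\bigr)\qquad\text{as }|\xi|\to\infty .
\end{equation}
They exist if $A>0$ is small enough, and they do not exist if $A$ is large enough.
\end{theorem}

Finally we return to partly normal numbers.

\begin{theorem}\label{thm-normal}
For each $b\ge2$ there is a compact set of multiplicity $Y$ with the following properties.
\begin{enumerate}[(a)]
\item For all $x\in\T$ and $y\in Y$, the measures $\frac1n\sum_{i<n}(\delta_{b^i(x+y)}-\delta_{b^ix})$ tend weak-$*$ to zero. Hence every non-empty set defined by the limit points of $\frac1n\sum_{i<n}\delta_{b^ix}$ is a set of multiplicity.
\item Let $\mu$ be the law of a number with independent, identically distributed, non-constant digits in base $b$. For $\mu$-almost every $x$, every point of $x+Y$ is generic for $\mu$ in base $b$ and normal in every base $r$ with $\log r/\log b\notin\mathbb Q$.
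\end{enumerate}
\end{theorem}
For example, the odd-normal numbers in which the binary digit $1$ has frequency $\frac13$ contain a compact set of multiplicity. By Theorem \ref{thm-words}(a) they support no Rajchman measure.

\subsection{Proof overview}
Section \ref{sec-layout} reduces Theorems \ref{thm-words} and \ref{thm-abs} to one uniqueness criterion and three constructions.
\begin{itemize}
\item The criterion is proved in Section \ref{sec-unique}. We test a pseudofunction against a product of Bessel functions depending on a parameter $\tau$. The result is bounded for real $\tau$ and of exponential type, but converges to a multiple of a Gaussian. That multiple must be zero.
\item The constructions are in Section \ref{sec-construct}. They are infinite convolutions of complex measures whose Fourier transforms are bounded by $1$. The use of non-positive measures goes back to \cite{PS,Ka,LO}.
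\item Theorems \ref{thm-decay} and \ref{thm-normal} are proved in Sections \ref{sec-decay} and \ref{sec-normal}.
\end{itemize}
Several ideas are borrowed from the theory of Boolean functions. Killing a frequency with an unknown non-zero digit among $N$ places resembles approximating the OR of $N$ bits by a polynomial, which requires degree of order $\sqrt N$ \cite{NS}. Lemma \ref{lem-search} is Grover's search \cite{Gr}, with matched phases \cite{Lo}, read as a polynomial as in \cite{BBCMW}. Lemma \ref{lem-weighted} is an analogue of search with variable costs \cite{Am}, and the polynomial in Section \ref{sec-decay} follows \cite{BCWZ}. Lemma \ref{lem-bessel} is related in spirit to the lower bounds in \cite{NS,ABKRT}. To our knowledge these ideas have not been applied to the uniqueness problem before. We prove everything that we need from them.

\section{Layout of proof of Theorems \ref{thm-words} and \ref{thm-abs}}\label{sec-layout}
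\subsection{Classical tools}
We write $e(y)=e^{2\pi iy}$ and $\|y\|=\operatorname{dist}(y,\Z)$, so that $2\|y\|\le|\sin\pi y|\le\pi\|y\|$. The Fourier transform is $\widehat S(\xi)=\langle S,e(\xi\,\cdot)\rangle$. A distribution $S$ on $\T$ is a \emph{pseudomeasure} if $\|S\|_{PM}:=\sup_{\xi\in\Z}|\widehat S(\xi)|<\infty$, and a \emph{pseudofunction} if $\widehat S(\xi)\to0$. Translations and reflections preserve sets of multiplicity. We use the following facts; see \cite{KL,Zy} for the first three and \cite{Bo} for the last.
\begin{enumerate}[(T1)]
\item A compact set is a set of multiplicity if and only if it contains the support of a non-zero pseudofunction.
\item (Bary) A countable union of compact sets of uniqueness is a set of uniqueness.
\item (Rajchman) If $I$ is a non-empty open arc and $n_k\to\infty$ are integers, then $\{x: n_kx\notin I\text{ for all }k\}$ is a set of uniqueness.
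\item If $P$ is entire of exponential type at most $\sigma$ and $|P|\le M$ on $\R$, then $|P(\tau)|\le Me^{\sigma|\operatorname{Im}\tau|}$ on $\mathbb C$ and $|P'|\le\sigma M$ on $\R$.
\end{enumerate}
Let $s_n(y)$ be the number of non-zero digits among the first $n$ digits of $y$, and let
\[
D_n(y):=\sum_{i=0}^{n-1}\|b^iy\| .
\]
The function $D_n$ is even and subadditive, and $D_n(b^{-k})\le\min(1,b^{n-k})$ for $k\ge1$.

\subsection{Four propositions}
\begin{proposition}\label{prop-unique}
Let $E\subseteq\T$ be compact. Suppose that for each $j$ there is a finitely supported non-negative sequence $(\rho_{j,n})_{n\ge1}$ such that
\[
\sum_n\rho_{j,n}^2=1,\qquad\lim_{j\to\infty}\max_n\rho_{j,n}=0,\qquad
\sup_j\,\sup_{x\in E}\sum_n\rho_{j,n}|\sin\pi nx|<\infty .
\]
Then $E$ is a set of uniqueness.
\end{proposition}

\begin{proposition}\label{prop-sparse}
If $\psi(n)\to\infty$, there are a compact set of multiplicity $Y\subset[0,1)$ and an integer $n_0$ such that $s_n(y)\le\psi(n)\sqrt n$ for all $y\in Y$ and $n\ge n_0$.
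\end{proposition}

\begin{proposition}\label{prop-cantor}
Let $\mathtt u,\mathtt v$ be distinct words of equal length, and let $\psi(n)\to\infty$. There is a compact set of multiplicity whose points have the form $x+y$, where $x$ has an expansion that is a concatenation of copies of $\mathtt u$ and $\mathtt v$, and $D_n(y)\le\psi(n)$ for all large $n$.
\end{proposition}

\begin{proposition}\label{prop-weighted}
Let $u_k>0$ decrease to $0$, and put $\delta_k=u_k/u_{k-1}$ for $k\ge2$. Let $c_k\ge u_k$ satisfy $\sum_k(c_k/\delta_k)^2<\infty$. There is a compact set of multiplicity whose points have the form $\sum_{k\ge2}m_ku_k$ with $m_k\in\Z$ and $\sum_k|m_k|c_k<\infty$.
\end{proposition}

\subsection{Two lemmas on digits}
\begin{lemma}\label{lem-digits}
\begin{enumerate}[(a)]
\item If $y\equiv\sum_k\eta_kb^{-k}\pmod 1$ with integers $|\eta_k|\le b-1$, then $D_n(y)\le\#\{k\le n:\eta_k\ne0\}+1$.
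\item Suppose that the expansion of $x$ contains neither $L$ consecutive digits $0$ nor $L$ consecutive digits $b-1$. Then the first $n$ digits of $x$ and $x+y$ differ in at most $b^{L+1}D_n(y)$ places.
\end{enumerate}
\end{lemma}
\begin{proof}
(a) We have $\|b^iy\|\le\sum_{k>i}|\eta_k|b^{i-k}$. On summing over $i<n$, each $k\le n$ with $\eta_k\neq0$ contributes at most $1$, and each $k>n$ contributes at most $b^{n-k}$.

(b) The hypothesis gives $\|b^kx\|\ge b^{-L}$, so $b^{k-1}x$ is at distance at least $b^{-L-1}$ from $b^{-1}\Z$. The $k$th digits of $x$ and $x+y$ therefore agree whenever $\|b^{k-1}y\|<b^{-L-1}$.
\end{proof}

\begin{lemma}\label{lem-structure}
The set $\Sigma_\W$ contains a periodic sequence. Moreover:
\begin{enumerate}[(a)]
\item If $\Sigma_\W$ is uncountable, there are distinct non-constant words $\mathtt u,\mathtt v$ of equal length, all of whose infinite concatenations lie in $\Sigma_\W$.
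\item If $\Sigma_\W$ is countable, there are $p,C\ge1$ such that every expansion satisfies $\#\{k\le n:x_k\ne x_{k+p}\}\le C(\NN_n(x)+1)$ for all $n$.
\end{enumerate}
\end{lemma}
\begin{proof}
Form the directed graph whose vertices are the words of length $\ell$ outside $\W$, with an edge labelled $d$ from $w$ to the word obtained by deleting the first digit of $w$ and appending $d$. Infinite walks correspond to elements of $\Sigma_\W$. So the graph has a cycle, which gives a periodic sequence.

Suppose that some vertex has two outgoing edges inside its strongly connected component. Then there are two closed walks at this vertex whose label words $w,w'$ begin with different digits. The words $\mathtt u=ww'$ and $\mathtt v=w'w$ have the properties in (a), and $\Sigma_\W$ is uncountable.

Otherwise every component is a cycle or a single vertex without a loop. Every infinite walk is then eventually periodic, so $\Sigma_\W$ is countable. Let $p$ be a common multiple of the cycle lengths. The indices $k\le n$ with $x_k\cdots x_{k+\ell-1}\notin\W$ form at most $\NN_n(x)+1$ intervals, each of which traces a walk. Each interval splits into at most $b^\ell$ subintervals on which the walk stays in one component. If $k$ and $k+p$ lie in the same subinterval, then $x_k=x_{k+p}$. This proves (b).
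\end{proof}

\subsection{Proof of Theorem \ref{thm-words}}
\emph{Part (b).} If $f(n)\not\to\infty$, each point of $E(\W,f)$ has an expansion with only finitely many forbidden words. Its orbit under multiplication by $b$ eventually avoids a fixed open arc. By (T2) and (T3), $E(\W,f)$ is a set of uniqueness.

If $f(n)\to\infty$, take $\mathtt u,\mathtt v$ from Lemma \ref{lem-structure}(a), of length $p$ say. Their concatenations have no constant run of length $2p$. For a point $x+y$ as in Proposition \ref{prop-cantor}, Lemma \ref{lem-digits}(b) gives $\NN_n(x+y)\le\ell b^{2p+1}\psi(n+\ell)$ for large $n$. Choosing $\psi(n+\ell)=f(n)/(\ell b^{2p+1})$ places a compact set of multiplicity inside $E(\W,f)$.

\vskip0.1in\noindent
\emph{Part (c).} Suppose that $f(m_j)\le C\sqrt{m_j}$ along a sequence $m_j\to\infty$. Take $p$ from Lemma \ref{lem-structure}(b). Since
\begin{equation}\label{difference}
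(b^p-1)x\equiv\sum_k(x_{k+p}-x_k)b^{-k}\pmod1,
\end{equation}
Lemma \ref{lem-digits}(a) shows that, for a suitable $C'$, the set $E(\W,f)$ is covered by the compact sets
\[
E_J=\Bigl\{x:\ \sum_{0\le i<m_j}|\sin\pi(b^p-1)b^ix|\le C'\sqrt{m_j}\ \text{ for all }j\ge J\Bigr\}.
\]
Proposition \ref{prop-unique} applies to $E_J$, with weights $m_j^{-1/2}$ on the frequencies $(b^p-1)b^i$, $i<m_j$. By (T2), $E(\W,f)$ is a set of uniqueness.

Now let $f(n)/\sqrt n\to\infty$. Let $x$ be the value of a periodic sequence in $\Sigma_\W$, and let $Y$ be as in Proposition \ref{prop-sparse}. If the sequence is constantly $0$, put $Z=Y$. If it is constantly $b-1$, put $Z=1-Y$, using the digits $b-1-y_k$. In every other case put $Z=x+Y$ and use both parts of Lemma \ref{lem-digits}. In each case
\[
\NN_n(z)\le C\bigl(\psi(n+\ell)\sqrt{n+\ell}+1\bigr)\qquad(z\in Z,\ n\text{ large}),
\]
with $C$ independent of $\psi$. We can choose $\psi\to\infty$ so that the right side is at most $f(n)$. Then $Z\subseteq E(\W,f)$.

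\vskip0.1in\noindent
\emph{Part (a).} Write $\gamma=\gamma_\W$. If $\mu$ is Rajchman, its images under multiplication by $b^k$ tend weakly to Lebesgue measure, so $\int\NN_n\,d\mu/n\to\gamma$. If $\mu$ is carried by $E(\W,f)$, the reverse Fatou lemma along a suitable subsequence gives $\gamma\le\liminf f(n)/n$.

For the converse we use a variant of Lyons' measure. Fix $L\ge\ell$ with $\gamma(L-\ell+1)\ge2\ell-1$, a word $w$ of length $L$ containing no word of $\W$, and numbers $\varepsilon_i\in[0,1]$ decreasing to $0$. Generate digits in independent blocks of length $L$, the $i$th block being $w$ with probability $\varepsilon_i$ and uniformly random otherwise. Let $\mu$ be the resulting law.

The transform $\widehat\mu$ is a product over the blocks. Fix $M\ge2$. For $b^{Lj}\le|\xi|<b^{L(j+1)}$ and $j>M$, keep only the factors $j-M<i\le j+M$ and compare them with those of uniform digits. This gives
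\[
|\widehat\mu(\xi)|\le2\sum_{j-M<i\le j+M}\varepsilon_i+\frac{1}{b^{2LM}|\sin\pi\xi b^{-L(j+M)}|}\le o(1)+b^{-LM}.
\]
Since $M$ is arbitrary, $\mu$ is Rajchman.

The expected number of forbidden words starting in block $i$ is at most
\[
(L-\ell+1)(1-\varepsilon_i)\gamma+(\ell-1)(\gamma+2\varepsilon_i)\le\gamma L-\varepsilon_i .
\]
The count $\NN_n$ is a sum of indicators with finite range of dependence, so it differs from its mean by $o(n^{2/3})$ almost surely. Thus $\NN_n\le\gamma n-\lfloor n/L\rfloor\varepsilon_n+n^{2/3}$ for large $n$. If $\liminf f(n)/n\ge\gamma$, this is at most $f(n)$ provided $\varepsilon_n$ decreases slowly enough. \qed

\subsection{Proof of Theorem \ref{thm-abs}}
(a) We may assume that the coefficients are real, and write the terms as $r_n\cos(2\pi nx+\phi_n)$ with $r_n\ge0$. Let $G$ be the set of absolute convergence and fix $x_0\in G$. We have
\[
|\sin2\pi n(x-x_0)|\le|\cos(2\pi nx+\phi_n)|+|\cos(2\pi nx_0+\phi_n)| .
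\]
Hence, with $t_n=\min(r_n,1)$, the set $G-x_0$ is covered by the compact sets $\{y:\sum_nt_n|\sin2\pi ny|\le M\}$, $M\in\mathbb N$. If $\sum r_n^2=\infty$, then $\sum t_n^2=\infty$. Proposition \ref{prop-unique} then applies to each of these sets, with $\rho_{j,2n}=t_n(\sum_{m\le j}t_m^2)^{-1/2}$ for $n\le j$ and all other weights zero. By (T2), $G$ is a set of uniqueness.

(b) Necessity follows from (a). For sufficiency we first find a decreasing sequence $u_k>0$ such that, with $\delta_k=u_k/u_{k-1}$,
\begin{equation}\label{dual}
u_k\le C2^{-k/2},\qquad\|n_ju_k\|\le C2^{-|j-k|/2}\delta_k\qquad(j\ge1,\ k\ge2).
\end{equation}
If each $n_k$ divides the next, take $u_k=1/n_k$. Then $\|n_ju_k\|$ vanishes for $j\ge k$ and is at most $\delta_kn_j/n_{k-1}$ for $j<k$. If the $n_k$ are the denominators of the convergents of $\theta$, take $u_k=\|n_k\theta\|$. Then $1/(2n_{k+1})<u_k<1/n_{k+1}$ and $n_{k+2}\ge2n_k$. So $\delta_k\ge n_k/(2n_{k+1})$, while
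\[
\|n_ju_k\|=\|n_jn_k\theta\|\le n_{\min(j,k)}/n_{\max(j,k)+1}.
\]
In both cases \eqref{dual} follows.

Put $c_k=u_k+\sum_j|\rho_j|\,\|n_ju_k\|$. Then $c_k/\delta_k\le u_{k-1}+C\sum_j2^{-|j-k|/2}|\rho_j|$, which is square-summable by Young's inequality. Every point $x=\sum m_ku_k$ of the set in Proposition \ref{prop-weighted} satisfies $\sum_j|\rho_j|\,\|n_jx\|\le\sum_k|m_k|c_k<\infty$. Hence the series converges absolutely on that set. \qed

\section{The uniqueness criterion}\label{sec-unique}
Let $J_0(z)=\int_0^1\exp(iz\cos2\pi t)\,dt$ be the Bessel function. It is even and entire, and $|J_0(z)|,|J_0'(z)|\le e^{|z|}$. For a finitely supported non-negative sequence $(\rho_n)_{n\geq1}$ and $\tau\in\mathbb C$, define a smooth function on $\T$ by
\[
\Phi_\tau(x):=\prod_nJ_0(2\tau\rho_n\sin\pi nx).
\]

\begin{lemma}\label{lem-bessel}
\begin{enumerate}[(a)]
\item For real $\tau$, the Fourier coefficients of $\Phi_\tau$ are non-negative and have sum $1$.
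\item Let $S$ be a pseudomeasure supported in $\{x:\sum_n\rho_n|\sin\pi nx|\le K\}$. Then $P(\tau):=\langle S,\Phi_\tau\rangle$ is even and entire, and
\[
|P(\tau)|\le\|S\|_{PM}\,e^{2K|\operatorname{Im}\tau|}.
\]
\end{enumerate}
\end{lemma}
\begin{proof}
(a) Put $g(t)=\exp(i\tau\sin2\pi t)$. Since $\sin2\pi(t+y)-\sin2\pi t=2\sin(\pi y)\cos(2\pi t+\pi y)$, we have
\[
J_0(2\tau\sin\pi y)=\int_0^1g(t+y)\overline{g(t)}\,dt .
\]
The Fourier coefficients of this function of $y$ are the squared moduli of those of $g$, and their sum is $\int|g|^2=1$. The property in (a) is preserved by integer dilations and by products.

(b) The map $\tau\mapsto\Phi_\tau$ is even and holomorphic with values in $C^1(\T)$, and $S$ acts continuously on $C^1(\T)$. So $P$ is even and entire. By (a), $|P|\le\|S\|_{PM}$ on $\R$. Given $\varepsilon>0$, take a smooth function $\chi$ that equals $1$ near the support of $S$ and is supported where $\sum\rho_n|\sin\pi nx|<K+\varepsilon$. Then
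\[
|P(\tau)|=|\langle S,\chi\Phi_\tau\rangle|\le C\|\chi\Phi_\tau\|_{C^1}\le C'(1+|\tau|)e^{2(K+\varepsilon)|\tau|},
\]
where $C'$ does not depend on $\tau$. Thus $P$ has exponential type at most $2K$, and (T4) applies.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop-unique}]
Let $K$ be the supremum in the hypothesis, and let $S$ be a pseudofunction supported in $E$. Let $\Phi_{j,\tau}$ and $P_j$ correspond to the $j$th sequence of weights, and put $\kappa_j=\max_n\rho_{j,n}$.

Fix a real $\tau$. As $J_0(z)=\exp(-z^2/4+O(z^4))$ near $0$, we have, uniformly in $x$,
\[
\Phi_{j,\tau}(x)=\exp\Bigl(-\frac{\tau^2}2+\frac{\tau^2}2\sum_n\rho_{j,n}^2\cos2\pi nx+O(\kappa_j^2)\Bigr).
\]
The cosine sum is bounded by $1$ and has $L^2$ norm at most $\kappa_j$. Therefore $\Phi_{j,\tau}\to e^{-\tau^2/2}$ in $L^2(\T)$. So the Fourier coefficient of $\Phi_{j,\tau}$ at $0$ tends to $e^{-\tau^2/2}$, and every other coefficient tends to $0$. These coefficients have $\ell^1$ norm $1$ and $\widehat S(\xi)\to0$. Hence
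\[
P_j(\tau)\to\widehat S(0)e^{-\tau^2/2}\qquad(\tau\in\R).
\]
By Lemma \ref{lem-bessel}(b) and Vitali's theorem, the convergence extends to all $\tau\in\mathbb C$. At $\tau=iy$ we obtain $|\widehat S(0)|e^{y^2/2}\le\|S\|_{PM}e^{2K|y|}$ for every real $y$, so $\widehat S(0)=0$. Applying this to $e(m\,\cdot)S$ for each $m\in\Z$ gives $S=0$. Now use (T1).
\end{proof}

\section{Construction of the pseudofunctions}\label{sec-construct}
\subsection{Infinite convolutions}
\begin{lemma}\label{lem-conv}
Let $X_j\subset[-r_j,r_j]$ be finite sets with $\sum_jr_j<\infty$. Let $\sigma_j$ be a complex measure on $X_j$ with $\widehat\sigma_j(0)=1$ and $|\widehat\sigma_j|\le1$ on $\R$. Then the compact set $X=\{\sum_jx_j:x_j\in X_j\}$, taken modulo $1$, contains the support of a pseudomeasure $S$ with
\[
\widehat S(0)=1,\qquad|\widehat S(\xi)|\le\inf_j|\widehat\sigma_j(\xi)| .
\]
If the infimum tends to $0$ as $|\xi|\to\infty$, then $X$ is a set of multiplicity.
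\end{lemma}
\begin{proof}
By (T4), $|\widehat\sigma_j(\xi)-1|\le2\pi r_j|\xi|$. So $\widehat S(\xi):=\prod_j\widehat\sigma_j(\xi)$ converges and has the stated properties. The measures $\sigma_1*\dots*\sigma_J$ have Fourier coefficients bounded by $1$, so they converge to $S$ as distributions on $\T$. They are supported within $\sum_{j>J}r_j$ of $X$, so $S$ is supported in $X$. The last assertion is (T1).
\end{proof}

We always define $\widehat\sigma_j(\xi)$ by substituting $z_k=e(\xi u_k)$ into a Laurent polynomial, for suitable reals $u_k$. A monomial $\prod z_k^{m_k}$ then represents a point mass at $\sum m_ku_k$.

We also need the polynomial $\Pi_d$ of degree $d-1$ defined by
\[
\Pi_d(\sin^2t)=\Bigl(\frac{\sin dt}{d\sin t}\Bigr)^2 .
\]
It satisfies $\Pi_d(0)=1$ and
\begin{equation}\label{fejer}
0\le\Pi_d(y)\le\min\Bigl(1,\frac1{d^2y}\Bigr)\quad(0<y\le1),\qquad|\Pi_d(y)|\le(4y)^{d-1}\quad(y\ge1).
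\end{equation}
For the last bound, take $t=\frac\pi2+iv$ and write $\sin dt/\sin t$ as a sum of $d$ exponentials, each of modulus at most $(2\cosh v)^{d-1}$.

\subsection{Proof of Proposition \ref{prop-sparse}}
A negative power of $z_k$ would create a long run of digits $b-1$, so here we need polynomials without negative powers.

\begin{lemma}\label{lem-search}
Let $N,K\ge1$ be integers, and let $|\omega|=1$, $\omega\ne1$. There is a polynomial $Q_\omega(z_1,\dots,z_N)$ of total degree less than $K$ such that $Q_\omega(1,\dots,1)=1$ and, whenever all $|z_k|=1$,
\[
|Q_\omega(z)|\le1,\qquad|Q_\omega(z)|\le\frac{\sqrt N}{|\omega-1|}\Bigl(\frac2K+\min_k|z_k-\omega|\Bigr).
\]
\end{lemma}
\begin{proof}
Let $\mathbf e_1,\dots,\mathbf e_N$ be the standard basis of $\mathbb C^N$, and let $\mathbf s=N^{-1/2}\sum_k\mathbf e_k$. Let $V$ be the unitary map that fixes $\mathbf s$ and multiplies $\mathbf s^\perp$ by $\overline\omega$. Put
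\[
G=V\operatorname{diag}(z_1,\dots,z_N),\qquad A=\frac1K\sum_{m=0}^{K-1}G^m,\qquad Q_\omega(z)=\langle A\mathbf s,\mathbf s\rangle .
\]
If all $z_k=1$, then $G\mathbf s=\mathbf s$. If all $|z_k|=1$, then $G$ is unitary, so $\|A\|\le1$ and $\|A(G-I)\|\le2/K$. Since $\omega V\mathbf e_k=\mathbf e_k+(\omega-1)N^{-1/2}\mathbf s$, we have
\[
(\omega-1)N^{-1/2}\mathbf s=(G-I)\mathbf e_k-(z_k-\omega)V\mathbf e_k .
\]
Applying $A$ and taking norms proves the last estimate.
\end{proof}

Let $\kappa_j$ increase to infinity with $1\le\kappa_j\le j$. For $j\ge j_0$ put
\[
B_j=(2^j,2^{j+2}]\cap\Z,\qquad N=\#B_j=3\cdot2^j,\qquad K_j=\lceil\kappa_j2^{j/2}\rceil .
\]
With $z_k=e(\xi b^{-k})$ for $k\in B_j$, and $K=K_j$ in Lemma \ref{lem-search}, define
\[
\widehat\sigma_j(\xi)=\Bigl(\frac1N\sum_{k\in B_j}\frac{1+z_k}2\Bigr)^{K_j}\prod_{\omega^b=1,\ \omega\ne1}Q_\omega(z).
\]
This measure lives on the set $X_j$ of sums of at most $bK_j$ terms $b^{-k}$ with $k\in B_j$. Lemma \ref{lem-conv} applies. For large $j_0$ the resulting set $Y$ lies in $[0,1)$.

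\emph{Decay.} Given a large $|\xi|$, choose $k_0$ with $b^{-2}\le|\xi|b^{-k_0}<b^{-1}$, and then $j$ with $2^{j+1}<k_0\le2^{j+2}$. Put $\theta_k=\|\xi b^{-k}\|$, and note that $\theta_{k_0}>1/N$. There are two cases.

Suppose first that $\theta_k<1/N$ for some $k$ with $2^j<k<k_0$, and take the largest such $k$. Then $\xi b^{-k-1}$ is within $1/(bN)$ of a fraction $a/b$, and $b\nmid a$ because $\theta_{k+1}\ge1/N$. For $\omega=e(a/b)$ we have $|z_{k+1}-\omega|\le2\pi/(bN)$ and $|\omega-1|\ge4/b$. Lemma \ref{lem-search} gives
\[
|\widehat\sigma_j(\xi)|\le b/\kappa_j+2/\sqrt N .
\]

Otherwise $\theta_k\ge1/N$ for all $k\in(2^j,k_0]$. We have $\theta_{k-1}=b\theta_k$ whenever $\theta_k\le1/(2b)$, and $b^{j+2}/N>1$. So among any $j+3$ consecutive indices in this range, one has $\theta_k>1/(2b)$. There are thus at least $\lfloor2^j/(j+3)\rfloor$ such indices. For some $c=c(b)>0$ we obtain
\[
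|\widehat\sigma_j(\xi)|\le\Bigl(\frac1N\sum_{k\in B_j}\cos\pi\theta_k\Bigr)^{K_j}\le\exp(-cK_j/j).
\]
Both bounds tend to $0$ as $|\xi|\to\infty$, so $Y$ is a set of multiplicity.

\emph{Digits.} Let $y=\sum y_j$ with $y_j\in X_j$. Given $n$, let $J$ be the largest index with $2^J<2n$, and put $y'=\sum_{j\le J}y_j$. For large $n$,
\[
0\le y-y'\le\sum_{j>J}bK_jb^{-2^j}<b^{-n},
\]
so $\lfloor b^ny\rfloor-\lfloor b^ny'\rfloor\in\{0,1\}$. The number $y'$ is a sum of at most $b\sum_{j\le J}K_j\le C\kappa_J\sqrt n$ powers of $b$. The sum of digits is subadditive on terminating expansions, so $s_n(y)\le C\kappa_J\sqrt n+1$. This is at most $\psi(n)\sqrt n$ for large $n$ if $\kappa_j$ grows slowly enough. \qed

\subsection{Proof of Proposition \ref{prop-cantor}}
Let $p$ be the length of the two words and put $\beta=b^p$. Let $a$ and $a+g$, with $g>0$, be the integers that the words represent. Their concatenations have the values
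\[
\frac a{\beta-1}+g\sum_{k\ge1}\epsilon_k\beta^{-k},\qquad\epsilon_k\in\{0,1\}.
\]
Choose integers $0=t_0<t_1<\cdots$ and put $B_j=(t_{j-1},t_j]\cap\Z$. With $z_k=e(\xi g\beta^{-k})$, define
\[
H=\sum_{k\in B_j}(2-z_k-z_k^{-1})=\sum_{k\in B_j}|1-z_k|^2,\qquad
\widehat\sigma_j(\xi)=\Pi_j\Bigl(\frac H{64j}\Bigr)\prod_{k\in B_j}\frac{1+z_k}2 .
\]
Since $|(1+z_k)/2|^2=1-|1-z_k|^2/4$, the product has modulus at most $e^{-H/8}$. By \eqref{fejer},
\[
|\widehat\sigma_j(\xi)|\le
\begin{cases}
\min\bigl(1,64/(jH)\bigr)&\text{if }H\le64j,\\
\bigl(H/(16j)\bigr)^{j}e^{-H/8}\le e^{-H/16}\le e^{-4j}&\text{if }H\ge64j.
\end{cases}
\]
For large $|\xi|$ there is a large $k$ with $1/(2\beta)\le|\xi|g\beta^{-k}<1/2$. Then $|1-z_k|\ge2/\beta$, so $|\widehat\sigma_j(\xi)|\le16\beta^2/j$ for the block $B_j$ containing $k$.

The measure $\sigma_j$ lives on the points $g\sum_{k\in B_j}(\epsilon_k+m_k)\beta^{-k}$ with $\epsilon_k\in\{0,1\}$, $m_k\in\Z$ and $\sum_{k\in B_j}|m_k|<j$. Lemma \ref{lem-conv} yields a compact set of multiplicity. After translation by $a/(\beta-1)$, its points have the form $x+y$, where $x$ is a concatenation and $y=g\sum_km_k\beta^{-k}$. For $t_{J-1}<n\le t_J$,
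\[
D_n(y)\le g\sum_{j\le J}j+g\sum_{j>J}j\,b^{J-j}\le CJ^2,
\]
with $C$ independent of the $t_j$. It remains to choose $t_{J-1}$, for each $J\ge2$, so large that $\psi(n)\ge CJ^2$ for all $n>t_{J-1}$. \qed

\subsection{Proof of Proposition \ref{prop-weighted}}
\begin{lemma}\label{lem-weighted}
Let $B$ be a finite set. For $k\in B$ let $c_k>0$ and $0<\delta_k\le1$, and put $R=(\sum_kc_k^2/\delta_k^2)^{1/2}$. For each $M\ge1$ there is a Laurent polynomial $Q$ in $(z_k)_{k\in B}$, with $Q(1,\dots,1)=1$, such that:
\begin{enumerate}[(a)]
\item $0\le Q(z)\le1$ when all $|z_k|=1$, and $Q(z)\le M^{-2}$ if in addition $|z_k-1|\ge\delta_k$ for some $k$;
\item every monomial $\prod z_k^{m_k}$ of $Q$ satisfies $\sum_k|m_k|c_k\le14MR$.
\end{enumerate}
\end{lemma}
\begin{proof}
The statement is invariant under rescaling of the $c_k$. After rescaling and rounding up, it suffices to treat positive integers $c_k$, with $7$ in place of $14$.

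Form a graph by attaching to a vertex $o$, for each $k$, a cycle with $c_k$ edges and vertices $(k,0)=o,(k,1),\dots,(k,c_k-1)$. Let all $|z_k|=1$. For a function $g$ on the vertices, use the convention $g(k,c_k):=z_kg(o)$. With $w_k=c_k/\delta_k^2$, put
\[
\|g\|^2=\sum_kw_k\sum_{i=0}^{c_k-1}|g(k,i)|^2,\qquad
\mathcal E_k=\sum_{i=0}^{c_k-1}|g(k,i+1)-g(k,i)|^2,\qquad
\mathcal E=\sum_kw_k\mathcal E_k .
\]
The norm does not depend on $z$. Define a self-adjoint operator $L_z$ by $\langle L_zg,g\rangle=\mathcal E$, so that $0\le L_z\le4$. With $d=\lceil4MR\rceil$ and $\mathbf 1$ the constant function, let
\[
Q(z)=\langle\Pi_d(L_z/4)\mathbf 1,\mathbf 1\rangle/\|\mathbf 1\|^2 .
\]
Then $0\le Q\le1$ by \eqref{fejer}. If all $z_k=1$, then $L_z\mathbf 1=0$ and $Q=1$.

Suppose that $|z_k-1|\ge\delta_k$. By the Cauchy--Schwarz inequality along the $k$th cycle, $\delta_k^2|g(o)|^2\le c_k\mathcal E_k$, whence $|g(o)|^2\le\mathcal E$. In the same way $|g(l,i)|^2\le2|g(o)|^2+2c_l\mathcal E_l$ at every vertex. Since $c_l\le R$,
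\[
\|g\|^2\le\sum_lw_lc_l(2\mathcal E+2c_l\mathcal E_l)\le4R^2\mathcal E .
\]
So $L_z/4\ge1/(16R^2)$, and \eqref{fejer} gives $Q(z)\le16R^2/d^2\le M^{-2}$. This proves (a).

The matrix of $L_z$ links only equal or adjacent vertices. It depends on $z$ only through a factor $z_k^{\pm1}$ attached to the last edge of the $k$th cycle, the sign being given by the direction. Hence $Q$ is a Laurent polynomial, and each of its monomials comes from a walk of length less than $d$ whose net number of crossings of that edge is $m_k$, for every $k$. Join both ends of the walk to $o$ without using these last edges. The resulting closed walk has length at most $d+2R\le7MR$, and its net number of crossings of every edge of the $k$th cycle is $m_k$. This proves (b).
\end{proof}

Choose $2\le k_1<k_2<\cdots$ with $\sum_{k\ge k_j}(c_k/\delta_k)^2\le4^{-j}$. Apply Lemma \ref{lem-weighted} to $B_j=[k_j,k_{j+1})\cap\Z$ with $M=j$, and substitute $z_k=e(\xi u_k)$. This defines $\sigma_j$ on the finite set
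\[
X_j=\Bigl\{\sum_{k\in B_j}m_ku_k:\ m_k\in\Z,\ \sum_{k\in B_j}|m_k|c_k\le14j2^{-j}\Bigr\}.
\]
As $u_k\le c_k$, we may take $r_j=14j2^{-j}$. For large $|\xi|$ there is a large $k$ with $|\xi|u_k\le\frac12<|\xi|u_{k-1}$. Then $|z_k-1|\ge4|\xi|u_k\ge\delta_k$, so $|\widehat\sigma_j(\xi)|\le j^{-2}$ for the block $B_j$ containing $k$. Lemma \ref{lem-conv} completes the proof. \qed

\section{Optimal decay: proof of Theorem \ref{thm-decay}}\label{sec-decay}
Here $b=2$, and $\NN_n$ counts digit changes. If $x_k\ne x_{k+1}$, then $\|2^{k-1}x\|\ge\frac14$. Together with \eqref{difference} for $p=1$ and Lemma \ref{lem-digits}(a), this gives
\begin{equation}\label{changes}
\tfrac14\NN_n(x)\le D_n(x)\le\NN_n(x)+1 .
\end{equation}

\subsection{Existence for small $A$}
Let $1\le\lambda\le N$ be integers. Put $d=\lceil\sqrt{eN/\lambda}\,\rceil$, $d_i=\lceil\pi\sqrt{N/i}\,\rceil$ and
\[
q(h)=\Pi_d(h/N)^\lambda\prod_{i=1}^\lambda\Pi_{d_i}\bigl(h\,i^{-1}\sin^2(\pi/d_i)\bigr).
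\]
Then $q(0)=1$ and $\deg q\le(\sqrt e+2\pi)\sqrt{N\lambda}\le8\sqrt{N\lambda}$. For $0\le h\le N$ all the arguments lie in $[0,1]$. The $i$th factor of the product vanishes at $h=i$, and $\Pi_d(h/N)\le1/e$ for $\lambda\le h\le N$. Hence $0\le q(h)\le e^{-\lambda}$ for $h=1,\dots,N$.

For $v\in[0,1]^N$, let $\tilde q(v)$ be the expectation of $q$ at a sum of independent Bernoulli variables with means $v_k$. This is a polynomial in $v$ of degree at most $\deg q$, and
\[
\tilde q(0)=1,\qquad0\le\tilde q(v)\le\min\Bigl(1,\ e^{-\lambda}+\prod_k(1-v_k)\Bigr).
\]

Fix a small $\eta>0$. For $j\ge j_0$ take $B_j=(2^j,2^{j+2}]\cap\Z$, $N=3\cdot2^j$ and $\lambda=\lambda_j=\lceil\eta2^{(2\alpha-1)j}\rceil$, and define
\[
\widehat\sigma_j(\xi)=\tilde q\bigl((\sin^2\pi\xi2^{-k})_{k\in B_j}\bigr).
\]
For large $j_0$, this measure lives on sums of at most $20\sqrt\eta\,2^{\alpha j}$ terms $\pm2^{-k}$ with $k\in B_j$. Let $S$ and $X$ be given by Lemma \ref{lem-conv}. If $2^{2^{j+1}}\le2|\xi|<2^{2^{j+2}}$, then
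\[
\prod_{k\in B_j}|\cos\pi\xi2^{-k}|=\frac{|\sin\pi\xi2^{-2^j}|}{2^N|\sin\pi\xi2^{-2^{j+2}}|}\le2^{-2^j}.
\]
So $|\widehat S(\xi)|\le e^{-\lambda_j}+4^{-2^j}$. As $2^j$ is comparable to $\log|\xi|$, this gives \eqref{decay} for some $A>0$.

For $y\in X$ and large $n$, the blocks with $2^j\ge2n$ contribute less than $2^{-n}$ to $y$ in absolute value. The other blocks contribute at most $C\sqrt\eta\,n^\alpha$ terms $\pm2^{-k}$. Thus $D_n(y)\le C\sqrt\eta\,n^\alpha+1$. By \eqref{changes}, $X\subseteq E(\W,f)$ when $\eta$ is small enough.

\subsection{Non-existence for large $A$}
Let $S\neq0$ satisfy \eqref{decay} and have its support in $E(\W,f)$. This set is the union of the compact sets $E_m=\{x:\NN_n(x)\le n^\alpha\text{ for all }n\ge m\}$. By Baire's theorem, a non-empty relatively open part of the support of $S$ lies in some $E_m$. After multiplying $S$ by a smooth function and a character, we may assume that $S$ is supported in $E_m$ and $\widehat S(0)\ne0$. The multiplier has rapidly decreasing Fourier coefficients and $2\alpha-1<1$. So for large $n$ we still have
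\[
\sup_{|\xi|\ge2^n}|\widehat S(\xi)|\le Ce^{-\lambda},\qquad\lambda:=\tfrac12An^{2\alpha-1}.
\]
Here and below, constants do not depend on $n$.

Apply Lemma \ref{lem-bessel} with weights $1$ on the frequencies $2^i$, $n\le i<2n$. By \eqref{changes} we may take $K=10n^\alpha$. The function $\Phi_\tau$ has period $2^{-n}$, so for real $\tau$,
\[
|P(\tau)|\le|\widehat S(0)|\int_0^1|\Phi_\tau(x)|\,dx+Ce^{-\lambda}.
\]
There is an absolute constant $c>0$ with $|J_0(t)|\le\exp(-c\min(1,t^2))$ for real $t$. Also $|\sin\pi2^ix|\ge2^{-1/2}$ whenever $x_{i+1}\ne x_{i+2}$, and under Lebesgue measure these events are independent and have probability $\frac12$. Hence
\[
\int_0^1|\Phi_\tau|\le\Bigl(\tfrac12+\tfrac12e^{-c\min(1,\tau^2)}\Bigr)^n\le e^{-c'n\min(1,\tau^2)}
\]
with an absolute constant $c'>0$.

Put $\tau_0=\sqrt{\lambda/(c'n)}$, which is less than $1$ for large $n$. Then $|P(\tau)|\le C'e^{-\lambda}$ for real $\tau$ with $|\tau|\ge\tau_0$. Since $P$ is even, $w\mapsto P\bigl(\sqrt{w^2+\tau_0^2}\bigr)$ is entire. It has exponential type at most $2K$ and is bounded by $C'e^{-\lambda}$ on $\R$. Its value at $w=i\tau_0$ is $P(0)=\widehat S(0)$. By (T4),
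\[
|\widehat S(0)|\le C'e^{-\lambda+2K\tau_0}=C'\exp\Bigl(\bigl(20\sqrt{A/(2c')}-A/2\bigr)n^{2\alpha-1}\Bigr).
\]
If $A>800/c'$, the right side tends to $0$ as $n\to\infty$, a contradiction. \qed

\section{Normality in independent bases: proof of Theorem \ref{thm-normal}}\label{sec-normal}
Take $Y$ from Proposition \ref{prop-sparse} with $\psi(n)=n^{1/6}$. By Lemma \ref{lem-digits}(a), $D_n(y)=o(n)$ for $y\in Y$. This proves (a). With the ergodic theorem, it also proves the assertion about base $b$ in (b).

It remains to treat a base $r$ with $\log_br$ irrational. For a single $y$, normality of $x+y$ is a result of the type proved by Cassels \cite{Ca} and Schmidt \cite{Sc}. We need it for all $y\in Y$ at once. We use the martingale decomposition of Hochman and Shmerkin \cite{HS,Ho}, together with the fact that $Y$ is very thin.

Fix integers $h\ne0$ and $L\ge1$. Let $\mathcal F_m$ be the $\sigma$-algebra generated by the first $m$ digits in base $b$, trivial for $m\le0$. Put $m_n=\lfloor n\log_br\rfloor$ and
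\[
\phi_n=e(hr^nx),\qquad\Psi_n=\mathbb E_\mu[\phi_n\mid\mathcal F_{m_n-L}],\qquad\Delta_n=\mathbb E_\mu[\phi_n\mid\mathcal F_{m_n+L}]-\Psi_n .
\]
Then $|\phi_n-\Psi_n-\Delta_n|\le2\pi|h|b^{1-L}$.

Regard $\mu$ as a measure on $[0,1]$. Since the digits are independent and identically distributed, $|\Psi_n|=|\widehat\mu(hb^{L+\{n\log_br\}})|$ once $m_n\ge L$. The fractional parts $\{n\log_br\}$ are equidistributed, so
\[
\frac1N\sum_{n\le N}|\Psi_n|\to I_L:=\int_0^1|\widehat\mu(hb^{L+t})|\,dt .
\]
The measure $\mu$ has no atoms, so Wiener's theorem gives $I_L\to0$ as $L\to\infty$.

Choose an integer $T$ with $T\log_br\ge2L+1$, so that $m_{n+T}-L\ge m_n+L$. Along each residue class modulo $T$, the $\Delta_n$ are martingale differences bounded by $2$. By the Azuma--Hoeffding inequality there are $c,C>0$ such that, for every fixed $y$ and every $N$,
\begin{equation}\label{azuma}
\mu\Bigl\{x:\ \Bigl|\sum_{n\le N}e(hr^ny)\Delta_n(x)\Bigr|>N/L\Bigr\}\le Ce^{-cN}.
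\end{equation}
Put $M=m_N+L$. Every point of $Y$ has at most $M^{2/3}$ non-zero digits among its first $M$, when $N$ is large. So $Y$ has a $b^{-M}$-dense subset $Y_N$ with $e^{o(N)}$ elements. By \eqref{azuma} and the Borel--Cantelli lemma, for $\mu$-almost every $x$ and all large $N$, the sum in \eqref{azuma} has modulus at most $N/L$ for all $y\in Y_N$.

Replacing $y\in Y$ by a nearest point of $Y_N$ changes $e(hr^ny)$ by at most $2\pi|h|b^{1-L}$ for $n\le N$. Therefore, for $\mu$-almost every $x$,
\[
\limsup_{N\to\infty}\ \sup_{y\in Y}\Bigl|\frac1N\sum_{n\le N}e\bigl(hr^n(x+y)\bigr)\Bigr|\le4\pi|h|b^{1-L}+\frac1L+I_L .
\]
Let $L\to\infty$, and intersect over the countably many pairs $(h,r)$. By Weyl's criterion, every point of $x+Y$ is normal in every such base $r$. \qed

\end{document}
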